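\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Eigendiscriminants and Cyclic Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 15A18; Secondary 14M12, 15A69}
\keywords{Tensors, eigenvectors, discriminants}

\begin{abstract}
Abo, Seigal and Sturmfels found that the tensors with a degenerate
eigenconfiguration form an irreducible hypersurface, and they gave a formula
for its degree. We present an elementary proof. On cyclic tensors the equation
of the hypersurface becomes a monomial, whose exponent is the weight of one
Jacobian determinant.
\end{abstract}

\maketitle

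\section{Introduction}

An $n\times n$-matrix has exactly $n$ eigenvectors up to scaling, unless the
discriminant of its characteristic polynomial vanishes. The degree of that
discriminant can be read off from a very small family of matrices.

\begin{example}\label{ex:matrix}
Place $c_1,\ldots,c_n$ in the positions $(1,2),(2,3),\ldots,(n,1)$, and put
zeros elsewhere. The characteristic polynomial is $\lambda^n-c_1\cdots c_n$,
with discriminant $\pm n^n(c_1\cdots c_n)^{n-1}$. So the degree is $n(n-1)$.
The exponent $n-1$ is an order of vanishing at the nilpotent Jordan block
${\bf c}=(1,\ldots,1,0)$.
\end{example}

Our purpose is to carry this computation over to tensors. Fix integers
$n,d\geq 2$ and $\ell\geq 1$, and put $m=d-1$. Let $K$ be an algebraically
closed field of characteristic zero. A tensor
$A=(a_{i_1\cdots i_d})\in (K^n)^{\otimes d}$ gives $n$ forms of degree $m$,
\[
\psi_i({\bf x})\,=\sum_{j_2,\ldots,j_d}a_{ij_2\cdots j_d}\,x_{j_2}\cdots x_{j_d}.
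\]
Following \cite{ASS}, a point ${\bf x}\in\mathbb{P}^{n-1}$ is an
{\em $\ell^{\rm th}$ eigenpoint} of $A$ if
\begin{equation}\label{eq:rank}
{\rm rank}\begin{pmatrix} x_1^\ell&\cdots&x_n^\ell\\
\psi_1({\bf x})&\cdots&\psi_n({\bf x})\end{pmatrix}\,\leq\,1 .
\end{equation}
Since $\ell$ is fixed, we just say {\em eigenpoint}. The role of the matrices
in Example~\ref{ex:matrix} is taken by the {\em cyclic tensors} $C({\bf c})$.
Their entries are $a_{i,i+1,\ldots,i+1}=c_i$, with indices modulo $n$, and
zero otherwise. Thus $\psi_i=c_ix_{i+1}^m$.

In Section 2 we state the theorem of Abo, Seigal and Sturmfels on the
eigendiscriminant, and we review its earlier proofs. Section 3 contains the
computation with cyclic tensors. In Section 4 we deduce irreducibility and a
closed formula for the degree. Section 5 serves only to match that formula
with the binomial sum used in \cite{ASS}.

\section{The degree and first examples}

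We regard
\[
\rho\,=\,\rho(m,\ell)\,=\,\frac{m^n-\ell^n}{m-\ell}\,=\,\sum_{i=0}^{n-1}m^i\ell^{n-1-i}
\]
as a polynomial in $m$ and $\ell$, with partial derivatives $\rho_m$ and
$\rho_\ell$. The {\em $\ell^{\rm th}$ eigendiscriminant} $\Delta$ is the set
of tensors whose number of eigenpoints is infinite or less than $\rho$. It is
a cone, and we work with this cone instead of its projectivization. Put
\begin{equation}\label{eq:gamma}
\gamma\,=\,\sum_{j=2}^{n-1}(-1)^{n-1+j}(j-1)
\sum_{k=0}^j(-1)^k\binom{n}{j-k}\binom{jm-k\ell-1}{n-1}.
\end{equation}
As in \cite{ASS}, the symbol $\binom{a}{n-1}$ is a polynomial in $a$, which
may be evaluated at negative integers. The following is
\cite[Theorem 4.1]{ASS}, with a closed form added.

\begin{theorem}\label{thm:main}
The set $\Delta$ is an irreducible hypersurface. Its degree is
\[
2\gamma+2\rho-2\,=\,n\mu,\qquad\hbox{where}\quad
\mu\,=\,(n-1)m^{n-1}+(\ell-1)\rho_m .
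\]
\end{theorem}

Setting $\ell=1$, we get \cite[Corollary 4.2]{ASS} at once.

\begin{corollary}
For $\ell=1$, the degree of $\Delta$ is $n(n-1)(d-1)^{n-1}$.
\end{corollary}

The argument in \cite{ASS} applies the Riemann-Hurwitz formula to the curve of
eigenpoints of a generic pencil. It rests on the assertion that this curve has
genus $\gamma$, whose proof is omitted there. Abo \cite{Abo} later treated
very ample vector bundles of rank $n-1$ on $\mathbb{P}^{n-1}$. The shortest
earlier proof that we know is due to Abo, Lazarsfeld and Smith \cite{ALS}.
They compute a ramification class by the Thom-Porteous formula, and they push
it forward using Segre classes. To identify the result with the degree, they
use projective duality on a projectivized bundle, together with jet bundles.
The outcome is a formula in Chern classes, which they evaluate for $\ell=1$.
Their setting is far more general than ours. For tensors, however, we shall
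see that no genus and no characteristic class has to be computed. The degree
comes from assigning weights to the unknowns in $n-1$ binomials.

\begin{example}[$n=d=3$, $\ell=1$]\label{ex:333}
The eigenpoints $(1:y:z)$ of the cyclic tensor $C(1,1,t)$ are the solutions of
\[
z^2-y^3\,=\,t-y^2z\,=\,0 .
\]
These binomials are homogeneous when $y,z,t$ have weights $2,3,7$. Their
Jacobian determinant in $y,z$ is $3y^4+4yz^2$, of weight $8$. Our proof shows
that this is why a generic $3{\times}3{\times}3$-tensor has $7$ eigenpoints,
and why $\Delta$ has degree $3\cdot 8=24$.
\end{example}

Several of our ingredients have a history. For $\ell=1$, the cyclic system
defines the Jouanolou foliation \cite{Jou,LS}, whose singular points are well
known to be nondegenerate. Specializing a discriminant to a monomial is a
familiar device in elimination theory; see \cite{BJ}. Lemma~\ref{lem:W} below
is a version in coordinates of the jet argument in \cite[\S 2]{ALS}, and
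Lemma~\ref{lem:unique} is the classical tangent hyperplane argument from
projective duality \cite[Chapter 1]{GKZ}. We prove both directly.

\section{Cyclic tensors}

For fixed $n,d,\ell$, Theorem~\ref{thm:main} is a first-order statement about
$K$. By the Lefschetz principle we may assume $K=\mathbb{C}$.

Let $p$ be an isolated common zero of
$g_1,\ldots,g_s\in\mathbb{C}[z_1,\ldots,z_s]$. Its {\em multiplicity} is the
dimension of $\mathcal{O}_p/\langle g_1,\ldots,g_s\rangle$. This equals $1$
exactly when the Jacobian determinant is nonzero at $p$, and then $p$ is
called {\em simple}. We use two textbook facts \cite[\S 5 and \S 12]{AGV}.

\begin{itemize}
\item[(i)] {\em Conservation of number.} Take a bounded open neighborhood of
$p$ whose closure contains no other zero. The number of zeros in it, counted
with multiplicity, is unchanged by small perturbations of the $g_i$.
\item[(ii)] {\em Weighted B\'ezout formula.} Suppose that the $z_i$ have
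positive integer weights, the $g_i$ are homogeneous of positive weights, and
the origin is the only common zero. Then its multiplicity is
$\prod_i {\rm wt}(g_i)/\prod_i {\rm wt}(z_i)$.
\end{itemize}

In the chart $x_1=1$, the ideal of $2\times2$-minors in (\ref{eq:rank}) is
generated by
\[
f_i\,=\,\psi_i-x_i^\ell\psi_1\qquad\hbox{for } i=2,\ldots,n.
\]
Write $M=(\partial f_i/\partial x_j)_{2\leq i,j\leq n}$ and $J=\det M$. The
other charts are analogous. An eigenpoint is {\em degenerate} if it is not a
simple isolated zero of the ideal of minors. In the chart $x_1=1$ this means
that $J=0$.

The weights in Example~\ref{ex:333} generalize to the positive integers
\[
w_i\,=\,m^{n-2}+m^{n-3}\ell+\cdots+m^{n-i}\ell^{i-2}\qquad\hbox{for } i=2,\ldots,n.
\]
They satisfy $w_2=m^{n-2}$ and $w_2+\cdots+w_n=\rho_m$, as well as
\begin{equation}\label{eq:rec}
mw_2+\ell w_i\,=\,mw_{i+1}\quad(2\leq i<n),\qquad\quad mw_2+\ell w_n\,=\,\rho .
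\end{equation}
Consider the line of tensors $A_t=C(1,\ldots,1,t)$. The tensor $A_0$ is our
substitute for the Jordan block.

\begin{lemma}\label{lem:cyclic}
The only eigenpoint of $A_0$ is $(1:0:\cdots:0)$. If $c_1\cdots c_n\neq0$,
then $C({\bf c})$ has no degenerate eigenpoint.
\end{lemma}

\begin{proof}
A point ${\bf x}$ is an eigenpoint of $C({\bf c})$ when there is a scalar
$\lambda$ with $c_ix_{i+1}^m=\lambda x_i^\ell$ for all $i$. For $A_0$, a
nonzero $\lambda$ would force $x_n,x_{n-1},\ldots,x_1$ to vanish in turn. So
$\lambda=0$, and the equations say $x_2=\cdots=x_n=0$.

Now let $c_1\cdots c_n\neq0$. Then $x_i=0$ implies $x_{i+1}=0$, so no
coordinate of an eigenpoint vanishes. Normalize $x_{n+1}=x_1=1$. The two
monomials in $f_i=c_ix_{i+1}^m-c_1x_2^mx_i^\ell$ take the same nonzero value at
${\bf x}$. Hence any vector $(x_2\xi_2,\ldots,x_n\xi_n)$ in the kernel of $M$
satisfies
\[
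m\xi_2+\ell\xi_i\,=\,m\xi_{i+1}\quad(2\leq i<n),\qquad\quad m\xi_2+\ell\xi_n\,=\,0 .
\]
Compare this with (\ref{eq:rec}). The first equations give $\xi_i=\kappa w_i$
for $\kappa=\xi_2/w_2$. The last one then reads $\kappa\rho=0$. So the kernel
is zero.
\end{proof}

\begin{lemma}\label{lem:weights}
The eigenpoint of $A_0$ has multiplicity $\rho$. For the line $A_t$, the system
\begin{equation}\label{eq:system}
f_2\,=\,\cdots\,=\,f_n\,=\,J\,=\,0
\end{equation}
in the unknowns $x_2,\ldots,x_n,t$ has the origin as its only solution, with
multiplicity $\mu$.
\end{lemma}

\begin{proof}
For $A_t$ we have
\[
f_i\,=\,x_{i+1}^m-x_2^mx_i^\ell\quad(2\leq i<n),\qquad\quad f_n\,=\,t-x_2^mx_n^\ell .
\]
Set ${\rm wt}(x_i)=w_i$ and ${\rm wt}(t)=\rho$. By (\ref{eq:rec}), each $f_i$
is homogeneous of weight $m^{n-1}+\ell w_i$, and
\[
\prod_{i=2}^n{\rm wt}(f_i)\,=\,(mw_3)\cdots(mw_n)\,\rho\,=\,w_2\cdots w_n\,\rho .
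\]
Setting $t=0$, we get the first claim from (ii). Next, $J$ is homogeneous of
weight
\[
\sum_{i=2}^n\bigl({\rm wt}(f_i)-w_i\bigr)\,=\,(n-1)m^{n-1}+(\ell-1)\rho_m\,=\,\mu\,>\,0 .
\]
So the origin solves (\ref{eq:system}), and by Lemma~\ref{lem:cyclic} nothing
else does. By (ii), its multiplicity is
$(w_2\cdots w_n\,\rho\,\mu)/(w_2\cdots w_n\,\rho)=\mu$.
\end{proof}

\section{The eigendiscriminant}

Let $W\subset\mathbb{P}^{n-1}\times(\mathbb{C}^n)^{\otimes d}$ be the variety of
pairs $({\bf x},A)$ such that ${\bf x}$ is a degenerate eigenpoint of $A$. We
write $\pi$ for its projection to the space of tensors, and we put $N=n^d-1$.

\begin{lemma}\label{lem:W}
The variety $W$ is irreducible of dimension $N$. In the chart $x_1=1$, its
prime ideal is $\langle f_2,\ldots,f_n,J\rangle$.
\end{lemma}

\begin{proof}
For $i\geq2$ we have
\[
f_i\,=\,a_{i11\cdots1}+\sum_{j=2}^na_{ij1\cdots1}\,x_j+h_i ,
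\]
where $h_i$ involves no entry $a_{kj1\cdots1}$ with $k\geq2$ and $j\geq 1$.
Replacing $a_{i11\cdots1}$ by $f_i$ and $a_{ij1\cdots1}$ by
$\partial f_i/\partial x_j$, for $i,j\geq2$, is therefore a triangular change
of coordinates on $\mathbb{C}^{n-1}\times(\mathbb{C}^n)^{\otimes d}$. It turns
the $f_i$ into variables, and it turns $J$ into the determinant of a matrix of
further distinct variables. That determinant is irreducible, so our ideal is
prime of codimension $n$. The same holds in each of the $n$ charts. The
resulting irreducible open subsets cover $W$, and they all contain
$((1:\cdots:1),0)$. Hence $W$ is irreducible.
\end{proof}

\begin{proposition}\label{prop:hyp}
We have $\Delta=\pi(W)$, and this is an irreducible hypersurface.
\end{proposition}

\begin{proof}
The image $\pi(W)$ is closed and irreducible. By Section 3, the fiber over
$A_0$ is a single point. So $\pi(W)$ has dimension $N$, and it is a
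hypersurface.

Let $U$ be the set of tensors with finitely many eigenpoints. It contains the
complement of $\pi(W)$, which is connected and dense, so $U$ is connected. By
(i) and the compactness of $\mathbb{P}^{n-1}$, the number of eigenpoints counted
with multiplicity is locally constant on $U$. It equals $\rho$ at $A_0$, and
hence on all of $U$. Thus a tensor lies outside $\Delta$ exactly when all its
eigenpoints are simple.
\end{proof}

Along the way we have recovered the count of $\rho$ eigenpoints for a generic
tensor \cite[Theorem 2.2]{ASS}. We next look at a generic point of $\Delta$.

\begin{lemma}\label{lem:unique}
There is a dense Zariski open set $\Delta^\circ$ of smooth points of $\Delta$
such that each $A\in\Delta^\circ$ has exactly one degenerate eigenpoint
${\bf x}$, and the differential $d\pi:T_{({\bf x},A)}W\to T_A\Delta$ is an
isomorphism.
\end{lemma}

\begin{proof}
We have $\dim W=\dim\Delta$. By generic smoothness, there is a dense Zariski
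open set $W^\circ\subset W$, inside the chart $x_1=1$, which maps to smooth
points of $\Delta$ and on which $d\pi$ is an isomorphism. The closed set
$\pi(W\backslash W^\circ)$ has dimension less than $N$. Let $\Delta^\circ$ be
its complement in $\Delta$.

Suppose $({\bf x},A)\in W$ with $A\in\Delta^\circ$. Pick a nonzero vector
$(y_2,\ldots,y_n)$ in the left kernel of $M$, and put
$y_1=-\sum_{i\geq2}y_ix_i^\ell$. We use a superscript $B$ for the polynomials
attached to a tensor $B$. They are linear in $B$, so every tangent vector
$(\xi,B)$ to $W$ at $({\bf x},A)$ satisfies $M\xi+f^B({\bf x})=0$. Hence the
linear form
\[
B\ \mapsto\ \sum_{i=2}^ny_if_i^B({\bf x})\,=\,\sum_{i=1}^ny_i\psi_i^B({\bf x})
\]
vanishes on the hyperplane $T_A\Delta$. Its coefficients form the nonzero
tensor ${\bf y}\otimes{\bf x}\otimes\cdots\otimes{\bf x}$. So $T_A\Delta$
determines this tensor up to scaling, and thus it determines ${\bf x}$.
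\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hyp}, the cone $\Delta$ is defined by an irreducible
homogeneous polynomial $\delta$. By Lemma~\ref{lem:cyclic}, the polynomial
$\delta(C({\bf c}))$ has no zero with $c_1\cdots c_n\neq0$, so it is a
monomial. The cyclic shift of $\{1,\ldots,n\}$ preserves $\Delta$ and permutes
the $c_i$ cyclically. Therefore
\[
\delta(C({\bf c}))\,=\,\alpha\,(c_1\cdots c_n)^\nu
\]
for some $\alpha\neq0$ and some integer $\nu$. In particular,
${\rm degree}(\Delta)=n\nu$ and $\delta(A_t)=\alpha t^\nu$. We prove $\nu=\mu$
by perturbing the line $A_t$.

Let $\Omega$ be the open unit ball in the chart $x_1=1$. By
Lemma~\ref{lem:cyclic} and compactness, there is an $\epsilon>0$ such that
$\Omega$ contains all eigenpoints of $A_t$ for $|t|\leq\epsilon$. Take a
generic line $B+tB'$ with $(B,B')$ very close to $(A_0,A_1-A_0)$. It has the
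same property. Being generic, it meets $\Delta$ only in $\Delta^\circ$, and it
does so transversally. Hence, by (i) in one variable, exactly $\nu$ parameters
with $|t|<\epsilon$ give a tensor in $\Delta$. Each of these tensors has
exactly one degenerate eigenpoint. So the system (\ref{eq:system}) for the new
line has exactly $\nu$ solutions in $\Omega\times\{|t|<\epsilon\}$.

These solutions are simple. Indeed, let $(\xi,\tau)$ be in the kernel of the
Jacobian matrix of the system at one of them. By Lemma~\ref{lem:W}, the vector
$(\xi,\tau B')$ is tangent to $W$, so $\tau B'$ is tangent to $\Delta$.
Transversality gives $\tau=0$, and then the injectivity of $d\pi$ gives
$\xi=0$.

By (i) and Lemma~\ref{lem:weights}, the number of these solutions is $\mu$. We
conclude that $\nu=\mu$ and ${\rm degree}(\Delta)=n\mu$. The identity
$n\mu=2\gamma+2\rho-2$ is Lemma~\ref{lem:sum} below.
\end{proof}

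\section{The binomial sum}

What remains is a calculation with power series, independent of the geometry.

\begin{lemma}\label{lem:sum}
We have $2\gamma+2\rho-2=n\mu$ as polynomials in $m$ and $\ell$.
\end{lemma}

\begin{proof}
The substitution $u=e^v-1$ shows that $\binom{a-1}{n-1}$ is the residue of
$e^{av}/(e^v-1)^n$ at $v=0$. This suggests the series
\[
F\,=\,\frac{S}{(e^v-1)^n},\qquad
S\,=\sum_{0\leq k\leq j\leq n-1}(-1)^{n-1+j+k}\binom{n}{j-k}e^{(jm-k\ell)v}.
\]
The operator $v^{-1}\partial_m-1$ multiplies the term indexed by $(j,k)$ by
$j-1$. Extending the sum (\ref{eq:gamma}) to $j=0$ and $j=1$ adds $-1$ and $0$
respectively. Hence
\begin{equation}\label{eq:res}
\gamma-1\,=\,{\rm Res}_{v=0}\,\bigl(v^{-1}\partial_mF-F\bigr).
\end{equation}
Put $s=e^{mv}$, $q=e^{(m-\ell)v}$ and $i=j-k$. Summing first over $k$ and then
over $i$ gives
\[
S\,=\,(-1)^{n-1}\sum_{i=0}^n\binom ni(-s)^i\,\frac{1-q^{n-i}}{1-q}
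\,=\,\frac{(s-1)^n-(s-q)^n}{q-1}\,=\,\rho(s-1,s-q).
\]
Modulo $v^3$ we have
\[
s-1\equiv mv+\tfrac12m^2v^2,\qquad
s-q\equiv\ell v+\tfrac12\ell(2m-\ell)v^2,\qquad
e^v-1\equiv v+\tfrac12v^2 .
\]
Since $\rho$ is homogeneous of degree $n-1$, it follows that
\[
F\,=\,\frac{\rho}{v}+\frac G2+O(v),\qquad\hbox{where}\quad
G\,=\,m^2\rho_m+\ell(2m-\ell)\rho_\ell-n\rho .
\]
So (\ref{eq:res}) says that $2\gamma+2\rho-2=\partial_mG$. Euler's relation
gives $m\rho_m+\ell\rho_\ell=(n-1)\rho$. Differentiating
$(m-\ell)\rho=m^n-\ell^n$ gives $(m-\ell)\rho_\ell=\rho-n\ell^{n-1}$. Therefore
\[
G\,=\,\bigl((n-1)m+\ell-n\bigr)\rho-n\ell^n
\,=\,(n-1)(m^n-\ell^n)+n(\ell-1)\rho-n\ell^n ,
\]
and $\partial_mG=n(n-1)m^{n-1}+n(\ell-1)\rho_m=n\mu$.
\end{proof}

\begin{example}[$n=3$]
The degree of $\Delta$ is $6m^2+3(\ell-1)(2m+\ell)$. For $(m,\ell)=(2,1)$ we
have $\gamma=6$ and $\rho=7$, and both formulas return the number $24$ from
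Example~\ref{ex:333}. For $(m,\ell)=(1,2)$ we have
$\gamma=3\binom12-3\binom{-1}2+\binom{-3}2=3$ and $\rho=7$, and both return
$18$.
\end{example}

\end{document}
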